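\documentclass[a4paper]{article}

\usepackage[hidelinks]{hyperref}
\usepackage{mathtools,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Prob}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\title{Invariance of Gibbs measures under fractional and higher-order
Schr\"odinger equations in infinite volume}
\author{Claude}
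\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct a global flow on $\R^d$ for the defocusing nonlinear Schr\"odinger equation
with dispersion $(-\Delta)^{\alpha/2}$, and show that it preserves the infinite-volume Gibbs measure.
The result covers every dimension, every order $\alpha>d$,
and all powers up to and including the mass-critical one.
The flow is unique among spatially homogeneous solutions with exponential moments,
and it is the limit in probability of the periodic Galerkin flows.
On the line we also prove pathwise uniqueness.
This settles the infinite-volume invariance problem for the cubic fractional equation
in the whole range $\alpha>1$.
\end{abstract}

\section{Introduction}

Bourgain showed in 1994 that an invariant Gibbs measure can do the work of a conservation law:
a bound that holds for typical initial data also holds at later times \cite{B94}.
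His argument took place on a circle.
On the whole line the samples of the measure are unbounded,
and a Schr\"odinger equation can carry a disturbance over any distance in any time.
Bourgain nevertheless constructed the Gibbs dynamics of
\begin{equation}\label{eq:nls}
i\partial_t u=-\partial_x^2u+\abs u^{p-1}u
\end{equation}
on $\R$ for $p=3$ \cite{B00}.
Twenty-five years later, Bringmann and Staffilani reached $p=5$ \cite{BS}.

We study this problem for a general order of dispersion and in any dimension:
\begin{equation}\label{eq:fnls}
\tag{fNLS}
i\partial_t u=\A u+F(u),
\qquad \A\coloneqq 1+(-\Delta)^{\alpha/2},
\qquad F(u)\coloneqq\abs u^{p-1}u,
\end{equation}
for $u\colon\R\times\R^d\to\C$.
The constant in $\A$ can be removed by a phase rotation.
We assume throughout that $\alpha>d$ and $p>1$.
The first condition says exactly that the Gaussian reference measure lives on functions,
so that no renormalization is needed.

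Let $X$ be the space of continuous functions that grow more slowly than $\abs x^{1/(2p)}$.
Let $\mu_{L,N}$ be the Gibbs measure with period $2L$ and frequency cutoff $N$.
We call a random field \emph{homogeneous} if spatial translations preserve its law.

\begin{theorem}[Global flow and invariance]\label{thm:main}
Let $d\geq1$, $\alpha>d$, and $1<p\leq1+2\alpha/d$.
As $L,N\to\infty$, the measures $\mu_{L,N}$ converge weakly on $X$ to a measure $\mu$.
There is a Borel map $\Phi\colon X\to C(\R;X)$, written $\phi\mapsto(\Phi_t\phi)_{t\in\R}$,
with the following properties.
\begin{enumerate}
\item For $\mu$-almost every $\phi$, the function $\Phi(\phi)$ solves \eqref{eq:fnls}
with initial value $\phi$.
\item Each $\Phi_t$ preserves $\mu$.
For all $s,t\in\R$ we have $\Phi_{t+s}=\Phi_t\circ\Phi_s$ almost surely.
\item Let $u$ be a homogeneous random solution such that $u(0)$ has law $\mu$.
Assume that for every $T$ there is $c>0$ with
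\begin{equation}\label{eq:admissible}
\sup_{\abs t\leq T}\E\exp\big(c\abs{u(t,0)}^{p-1}\big)<\infty.
\end{equation}
Then $u=\Phi(u(0))$ almost surely.
Condition~\eqref{eq:admissible} is automatic if $u(t)$ has law $\mu$ for all $t$.
\item Let $L_n,N_n\to\infty$, and let $\phi_n$ have law $\mu_{L_n,N_n}$ and converge in probability to $\phi$.
Then the Galerkin solutions started from $\phi_n$ converge in probability to $\Phi(\phi)$ in $C(\R;X)$.
\end{enumerate}
\end{theorem}

On the line, uniqueness is a deterministic statement.
It holds for the \emph{tame} solutions of Definition~\ref{def:tame},
which have logarithmic growth and the regularity of a Gibbs sample.

\begin{theorem}[Pathwise uniqueness on the line]\label{thm:line}
Let $d=1$, $\alpha>1$, and $2\leq p\leq1+2\alpha$.
Every $\phi\in X$ is the initial value of at most one tame solution of \eqref{eq:fnls}.
The set $\Sigma$ of data that have such a solution is Borel, and $\mu(\Sigma)=1$.
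The solution maps form a group of bijections of $\Sigma$ that agrees almost surely with $\Phi$.
\end{theorem}

\begin{example}
On the line, both theorems apply to the cubic equation for every $\alpha>1$.
For the fourth-order equation, $\alpha=4$, Theorem~\ref{thm:main} covers
all powers $p\leq9$ on $\R$, the cubic and quintic equations on $\R^2$,
and the cubic equation on $\R^3$.
\end{example}

The proof of Theorem~\ref{thm:main} has four steps:
\begin{enumerate}
\item Bound the tail of $\abs{u(0)}$ under $\mu_{L,N}$, uniformly in $L$ and $N$.
\item Use finite-dimensional invariance and compactness to obtain a homogeneous solution
that has law $\mu$ at all times.
\item Compare two homogeneous solutions through the mean square of their difference at one point.
The dispersion does not change this quantity,
so the infinite speed of propagation never enters.
\item Deduce that the solution is a function of its initial value.
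\end{enumerate}

\subsection{The Gibbs measure}

The Gibbs measure is formally proportional to $e^{-H}$, where
\begin{equation}\label{eq:hamiltonian}
H(u)=\int\frac{\overline u\,\A u}{2}+\frac{\abs u^{p+1}}{p+1}\dd x.
\end{equation}
A bump of height $\lambda$ and width $1/M$ has energy of order
$\lambda^2M^{\alpha-d}+\lambda^{p+1}M^{-d}$.
The two terms balance when $M^\alpha=\lambda^{p-1}$.
This suggests that a sample exceeds $\lambda$ at a given point with probability $\exp(-c\lambda^q)$, where
\begin{equation}\label{eq:q}
q\coloneqq2+(p-1)\Big(1-\frac d\alpha\Big).
\end{equation}
Theorem~\ref{thm:tails} proves the corresponding upper bound.
Our uniqueness arguments need $\abs u^{p-1}$ to be exponentially integrable, that is, $q\geq p-1$.
This is equivalent to $p\leq1+2\alpha/d$, and the endpoint is the mass-critical power.

\subsection{Previous literature and open cases}

The statistical mechanics of \eqref{eq:nls} goes back to Lebowitz, Rose, and Speer \cite{LRS}.
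The fractional equation with $1<\alpha<2$ is the continuum limit of chains with long-range coupling \cite{KLS}.
Its cubic Gibbs dynamics on the circle was studied by Sun and Tzvetkov \cite{ST1,ST2},
and Liang and Wang obtained strong solutions in the whole range $1<\alpha<2$ \cite{LW}.
Wang, Yue, Zhang, and Zhao treated the Wick-ordered equation on the two-dimensional torus
for $29/15<\alpha<2$ \cite{WYZZ}.
All of these results are in finite volume.

In infinite volume, compactness gives invariant solutions in the sense of Albeverio and Cruzeiro \cite{AC},
but it does not give uniqueness.
This was carried out for a class of equations on the line by Cacciafesta and de Suzzoni \cite{CdS},
and for the cubic Schr\"odinger equation on the plane by Barashkov and Laarne \cite{BL}.
Our second step follows that scheme.
Actual flows have been constructed on the line for the integrable KdV and mKdV equations \cite{KMV,FKV}.

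The works closest to ours are \cite{B00,BS}.
Bringmann and Staffilani prove the tail bound with exponent \eqref{eq:q} for $\alpha=2$ and $d=1$,
and insert it into Bourgain's Gr\"onwall estimate for a localized mass.
They obtain almost sure convergence of periodic solutions, with a rate, for $3\leq p\leq5$.
We claim nothing essentially new in that case.
Section~\ref{sec:line} adapts their estimate to general $\alpha$.
The adaptation breaks down when $d\geq2$ (Remark~\ref{rem:dimension}),
which is why Theorem~\ref{thm:main} is proved differently.
We are not aware of a published construction of the infinite-volume Gibbs flow of \eqref{eq:fnls}
for any other pair $(\alpha,d)$.

Several of our tools are classical.
Homogeneous random solutions come from statistical hydrodynamics \cite{VF},
and Funaki and Spohn used translation-invariant couplings to prove uniqueness of Gibbs states \cite{FS}.
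The treatment of an exponentially integrable Lipschitz constant is Yudovich's \cite{Yu}.
The fourth step is the argument of Yamada and Watanabe \cite{YW}.

Two questions are not settled here.
For $p>1+2\alpha/d$, which includes \eqref{eq:nls} with $p>5$,
we obtain only the existence statement of Theorem~\ref{thm:weak}.
For $d\geq2$ we do not exclude further solutions that fail to be homogeneous.

\subsection{Outline and notation}

Section~\ref{sec:fields} collects three lemmas on random fields.
In Section~\ref{sec:measure} we bound the Gibbs measures and show that they converge.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:global},
and Theorem~\ref{thm:line} in Section~\ref{sec:line}.
Our notation is as follows:

\begin{itemize}
\item Implicit constants may depend on $d,\alpha,p$ and on moment exponents, but never on $L$, $N$, or $M$.
\item $\br x\coloneqq(1+\abs x^2)^{1/2}$, and $\norm\cdot_r$ is the norm of $L^r(\Prob)$.
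\item $\sigma\coloneqq(\alpha-d)/2$ and $\gamma\coloneqq\sigma/(4\sigma+4\alpha)$.
\item $\eta$ is a real, even Schwartz function whose Fourier transform
is $1$ for $\abs\xi\leq1$ and $0$ for $\abs\xi\geq2$.
\item For $M\geq1$ we set $\eta_M\coloneqq M^d\eta(M\,\cdot)$ and $P_Mf\coloneqq\eta_M\ast f$.
\end{itemize}

\section{Homogeneous random fields}\label{sec:fields}

Let $X$ be the separable Banach space of continuous $f\colon\R^d\to\C$
such that $\br x^{-1/(2p)}f(x)\to0$ at infinity, with the weighted supremum norm.
The space $\X\coloneqq C(\R;X)$ is Polish under locally uniform convergence in time.

The kernel of $(-\Delta)^{\alpha/2}$ is a multiple of $\abs x^{-d-\alpha}$ away from the origin.
Hence $\abs{\A\varphi(x)}\leq C_\varphi\br x^{-d-\alpha}$ for Schwartz functions $\varphi$,
where $C_\varphi$ is a Schwartz seminorm.
Since $\alpha>1$, scaling gives
\begin{equation}\label{eq:kernel}
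\norm{\A\eta_M}_{L^1}\lesssim M^\alpha,
\qquad
\norm{\,\abs x\,\A\eta_M}_{L^1}\lesssim M^{\alpha-1}.
\end{equation}

\begin{definition}[Solution]\label{def:solution}
A function $u\in\X$ solves \eqref{eq:fnls} if
\[
i\int\big(u(t)-u(0)\big)\varphi\dd x
=\int_0^t\!\int u(s)\,\A\varphi+F(u(s))\,\varphi\dd x\dd s
\]
for all $t\in\R$ and all Schwartz functions $\varphi$.
\end{definition}

Both sides are continuous in $u\in\X$ and in $\varphi$.
It therefore suffices to test with $\hat\varphi\in C_c^\infty$.
The other evolution equations below are understood in the same sense.

The first lemma replaces the conservation of mass.
We will apply it to both the Schr\"odinger and the heat equation.

\begin{lemma}[Mean-square difference]\label{lem:energy}
Let $(u,v)$ be a homogeneous pair of random elements of $\X$,
with $\norm{u(t,0)}_{2p}$ and $\norm{v(t,0)}_{2p}$ locally bounded in $t$.
Set $w\coloneqq u-v$ and $g\coloneqq F(u)-F(v)$, and suppose that
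\[
\partial_tw=-\zeta(\A w+g),\qquad\zeta\in\{1,i\}.
\]
Then $D(t)\coloneqq\E\abs{w(t,0)}^2$ satisfies, for $t\geq0$,
\[
D(t)-D(0)\leq-2\int_0^t(\re\zeta)D(s)+\re\E\big[\zeta\,\overline{w(s,0)}\,g(s,0)\big]\dd s.
\]
\end{lemma}
\begin{proof}
Testing the equation with $\eta_M$ shows that $w_M(t)\coloneqq P_Mw(t,0)$ has derivative
\[
w_M'(t)=-\zeta\big((\A\eta_M)\ast w+P_Mg\big)(t,0).
\]
All terms are locally bounded in $L^2(\Prob)$ by homogeneity and Minkowski's inequality.
The field $w(t)$ is homogeneous and continuous in mean square,
so by Bochner's theorem it has a finite spectral measure $m_t$.
We have
\[
\E\big[\overline{w_M(t)}\,((\A\eta_M)\ast w)(t,0)\big]
=\int(1+\abs\xi^\alpha)\,\hat\eta(\xi/M)^2\dd m_t(\xi).
\]
This number is real and at least $\E\abs{w_M(t)}^2$.
Integrating the derivative of $\abs{w_M}^2$ and taking expectations
gives the claim with $P_Mw$ and $P_Mg$ in place of $w$ and $g$.
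As $M\to\infty$, these converge in $L^2(\Prob)$ at each time, with locally uniform bounds.
We conclude by dominated convergence.
\end{proof}

\begin{lemma}[Gluing]\label{lem:gluing}
Let a group act by Borel maps on Polish spaces $\mathcal Y$ and $\mathcal Z$.
Let $(Y,U)$ and $(Y',V)$ be random elements of $\mathcal Y\times\mathcal Z$ with invariant laws,
where $Y$ and $Y'$ have the same law.
Couple them so that $Y=Y'$ and $U,V$ are conditionally independent given $Y$.
Then the law of $(Y,U,V)$ is invariant.
If $U=V$ almost surely, then $U$ is almost surely a Borel function of $Y$.
\end{lemma}
\begin{proof}
Let $K_y$ and $K_y'$ be the conditional laws of $U$ and $V$ given $Y=y$.
Fix a group element $\tau$.
Uniqueness of disintegration gives $K_{\tau y}=\tau_*K_y$ and $K'_{\tau y}=\tau_*K'_y$ for almost every $y$.
The same identity then holds for $K_y\otimes K_y'$, which proves invariance.
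Finally, a product measure concentrated on the diagonal is a point mass.
\end{proof}

\begin{lemma}[Tightness]\label{lem:tightness}
Consider a family of random elements $y$ of $\X$.
Assume that for every $r<\infty$, uniformly over the family, $M\geq1$, $x\in\R^d$, and $\abs{t-t'}\leq1$,
\begin{equation}\label{eq:three bounds}
\begin{gathered}
\norm{y(t,x)}_r\lesssim1,
\qquad
\norm{(y-P_My)(t,x)}_r\lesssim M^{-\sigma},\\
\norm{P_My(t,x)-P_My(t',x)}_r\lesssim M^\alpha\abs{t-t'}^{1/2}.
\end{gathered}
\end{equation}
Then for space-time points with $\abs{z-z'}\leq1$, and for unit cubes $Q\subset\R^{1+d}$,
\begin{equation}\label{eq:holder}
\norm{y(z)-y(z')}_r\lesssim\abs{z-z'}^{2\gamma},
\qquad
\E\norm y_{C^\gamma(Q)}^r\lesssim1.
\end{equation}
The laws are tight on $\X$, and every weak limit satisfies \eqref{eq:three bounds} and \eqref{eq:holder}.
\end{lemma}
\begin{proof}
The first assumption and Minkowski's inequality give
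$\norm{P_My(t,x)-P_My(t,x')}_r\lesssim M\abs{x-x'}$.
With $h\coloneqq\abs{z-z'}$ we get
\[
\norm{y(z)-y(z')}_r\lesssim M^{-\sigma}+M^\alpha h^{1/2}.
\]
The choice $M=h^{-1/(2\sigma+2\alpha)}$ proves the first bound in \eqref{eq:holder},
and Kolmogorov's theorem gives the second.
For each $T$, the sum
\[
\sum_{j\in\Z^d}\br j^{-d-1}\norm y^r_{C^\gamma([-T,T]\times(j+[0,1]^d))}
\]
therefore has uniformly bounded expectation.
If $r>2p(d+1)$, then its sublevel sets are precompact in $C([-T,T];X)$ by the Arzel\`a--Ascoli theorem.
This proves tightness.
The bounds pass to weak limits by lower semicontinuity.
\end{proof}

\section{The measure in infinite volume}\label{sec:measure}

\subsection{Uniform bounds}

Fix $L,N\geq1$ and let $\Lambda_L\coloneqq[-L,L]^d$.
Let $E_{L,N}\subset X$ be the span of the functions $e^{ik\cdot x}$
with $k\in(\pi/L)\Z^d$ and $\max_j\abs{k_j}\leq N$.
We denote by $\Pi_N$ the orthogonal projection from $L^2(\Lambda_L)$ onto $E_{L,N}$.
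Because the cutoff is a cube, the theorem of M.~Riesz shows that $\Pi_N$ is bounded on $L^r(\Lambda_L)$
for $1<r<\infty$, uniformly in $L$ and $N$.

\begin{definition}[Truncated measures]
Let $H_L$ be the energy \eqref{eq:hamiltonian} integrated over $\Lambda_L$.
The probability measure $\mu_{L,N}$ on $E_{L,N}$ has density proportional to $e^{-H_L}$.
The Gaussian measure $\nu_{L,N}$ is defined in the same way from the quadratic part of $H_L$.
\end{definition}

Both measures are homogeneous.
A sample of $\nu_{L,N}$ can be written as
\begin{equation}\label{eq:series}
(2L)^{-d/2}\sum_k\frac{g_k\,e^{ik\cdot x}}{(1+\abs k^\alpha)^{1/2}},
\end{equation}
where the real and imaginary parts of the $g_k$ are independent standard Gaussians.
We compare the two measures through the following special case of \cite[Theorem~1.1]{Harge}.

\begin{theorem}[Harg\'e's inequality]\label{thm:harge}
Let $\nu$ be a centred Gaussian measure on a finite-dimensional real vector space,
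and let $W\geq0$ be even and convex.
If $\tilde\nu$ is the probability measure proportional to $e^{-W}\nu$,
then $\int G\dd\tilde\nu\leq\int G\dd\nu$ for every convex $G\geq0$.
\end{theorem}

\begin{lemma}[Moment bounds]\label{lem:moments}
There is $c>0$ such that, under both $\mu_{L,N}$ and $\nu_{L,N}$, for all $M\geq1$ and $r<\infty$,
\[
\norm{u(x)}_r+\norm{\Pi_NF(u)(x)}_r\lesssim1,
\qquad
\E\exp\big(cM^{2\sigma}\abs{(u-P_Mu)(x)}^2\big)\lesssim1.
\]
\end{lemma}
\begin{proof}
For $\rho\geq1$, the ball $\abs k\leq\rho$ contains $O((\rho L)^d)$ points of $(\pi/L)\Z^d$.
By \eqref{eq:series} and $\alpha>d$, the Gaussian variable $u(x)$ has variance $O(1)$,
and $(u-P_Mu)(x)$ has variance
\[
\lesssim L^{-d}\sum_{\abs k\geq M}\abs k^{-\alpha}\lesssim M^{-2\sigma}.
\]
This proves the bounds on $u$ and $u-P_Mu$ under $\nu_{L,N}$.
They are expectations of convex functions, so Theorem~\ref{thm:harge} transfers them to $\mu_{L,N}$.
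By homogeneity and the Riesz bound,
\[
\E\abs{\Pi_NF(u)(x)}^r
=(2L)^{-d}\E\norm{\Pi_NF(u)}_{L^r(\Lambda_L)}^r
\lesssim\E\abs{u(0)}^{pr}.
\qedhere
\]
\end{proof}

Gaussian tails would limit us to $p\leq3$, so we need to use the potential.
As in \cite{BS}, we bound the low frequencies through the potential energy
and the high frequencies by Gaussian comparison.
For the former we tilt the measure, following Hairer and Steele \cite{HS},
in the form given in \cite[Lemma~A.7]{BDV} and \cite[Appendix~C]{BL}.

\begin{theorem}[Exponential tails]\label{thm:tails}
Let $q$ be as in \eqref{eq:q}.
There is $c>0$ such that
\[
\sup_{L,N\geq1}\int\exp\big(c\abs{u(0)}^q\big)\dd\mu_{L,N}(u)<\infty.
\]
\end{theorem}
\begin{proof}
For $\theta>0$ and $u\in E_{L,N}$ define
\[
S(u)\coloneqq\theta\int_{\R^d}\br y^{-d-1}\abs{u(y)}^{p+1}\dd y
=\int_{\Lambda_L}\chi_L\abs u^{p+1}\dd y,
\]
where $\chi_L(y)\coloneqq\theta\sum_{j\in\Z^d}\br{y+2Lj}^{-d-1}$.
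We fix $\theta$ so small that $\chi_L\leq1/(p+1)$ for all $L\geq1$.
Let $\tilde\mu$ be the probability measure proportional to $e^S\mu_{L,N}$.
It is also proportional to $e^{-W}\nu_{L,N}$, where
\[
W(u)=\int_{\Lambda_L}\Big(\frac1{p+1}-\chi_L\Big)\abs u^{p+1}\dd y
\]
is non-negative, even, and convex.
Jensen's inequality, Theorem~\ref{thm:harge}, and Lemma~\ref{lem:moments} give
\begin{equation}\label{eq:tilt}
\log\int e^S\dd\mu_{L,N}
=-\log\int e^{-S}\dd\tilde\mu
\leq\int S\dd\tilde\mu
\leq\int S\dd\nu_{L,N}\lesssim1.
\end{equation}

Now let $\lambda\geq1$ and set $M\coloneqq\lambda^{(p-1)/\alpha}$, so that
$\lambda^{p+1}M^{-d}=\lambda^2M^{2\sigma}=\lambda^q$.
Since $\abs{\eta_M(y)}\lesssim M^d\br y^{-d-1}$, H\"older's inequality yields
\[
\abs{P_Mu(0)}^{p+1}\lesssim\int\abs{\eta_M}\abs u^{p+1}\dd y\lesssim M^dS(u).
\]
If $\abs{u(0)}>2\lambda$, then either $\abs{P_Mu(0)}>\lambda$ or $\abs{(u-P_Mu)(0)}>\lambda$.
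In the first case $S(u)\gtrsim\lambda^q$.
In the second, $M^{2\sigma}\abs{(u-P_Mu)(0)}^2>\lambda^q$.
By \eqref{eq:tilt} and Lemma~\ref{lem:moments}, both events have probability at most $C\exp(-c'\lambda^q)$.
\end{proof}

\subsection{Uniqueness of the limit}

We identify the limit by coupling two Langevin dynamics, in the manner of \cite{FS}.

\begin{theorem}[Infinite-volume measure]\label{thm:limit}
For every $p>1$, the measures $\mu_{L,N}$ converge weakly on $X$ as $L,N\to\infty$.
The limit $\mu$ is homogeneous and satisfies the bound of Theorem~\ref{thm:tails}.
\end{theorem}
\begin{proof}
Let $\mathcal W$ be a two-sided cylindrical Wiener process on $L^2(\Lambda_L;\C)$,
viewed as a real Hilbert space.
Consider on $E_{L,N}$ the equations
\begin{align*}
\mathrm du&=-(\A u+\Pi_NF(u))\dd t+\sqrt2\,\Pi_N\dd\mathcal W,\\
\mathrm dZ&=-\A Z\dd t+\sqrt2\,\Pi_N\dd\mathcal W.
\end{align*}
They are the Langevin equations of $\mu_{L,N}$ and $\nu_{L,N}$.
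Since $F$ is the gradient of a convex function,
\begin{equation}\label{eq:monotone}
\re\big[\overline{(a-b)}\,(F(a)-F(b))\big]\geq0\qquad\text{for }a,b\in\C.
\end{equation}
Together with $\A\geq1$, this shows that solutions with the same noise contract at rate $e^{-t}$.
Starting them from time $-\infty$ gives stationary solutions that are equivariant functions of the noise.
Hence the law of $(u,Z)$ is invariant under all space-time translations.

Both processes satisfy \eqref{eq:three bounds}.
The first two bounds follow from Lemma~\ref{lem:moments}.
For the third, $P_M$ applied to the drift has $L^r(\Prob)$ norm $O(M^\alpha)$ by \eqref{eq:kernel}.
Applied to the increment of the noise, it gives a Gaussian of variance $O(M^d\abs{t-t'})$.
The pairs $(u,Z)$ are thus tight, and so are the measures $\mu_{L,N}$.

The covariance of $Z$ is a Riemann sum that converges as $L,N\to\infty$.
Hence all limit points $(u,Z)$ have the same second marginal.
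Every limit point also satisfies
\begin{equation}\label{eq:heat}
\partial_t(u-Z)=-\A(u-Z)-F(u).
\end{equation}
Indeed, $\Pi_N$ disappears for large $N$ when we test with $\hat\varphi\in C_c^\infty$,
and the tested equation is continuous on $\X\times\X$.

Let $\mu$ and $\mu'$ be two limit points of $\mu_{L,N}$.
Along further subsequences we obtain limits $(u,Z)$ and $(v,Z)$ in which $u(0)$ and $v(0)$ have these laws.
We glue them over $Z$ by Lemma~\ref{lem:gluing}.
The resulting pair $(u,v)$ is homogeneous and stationary.
By \eqref{eq:heat}, Lemma~\ref{lem:energy} applies with $\zeta=1$, and $D$ is constant.
Then \eqref{eq:monotone} gives $0\leq-2tD(0)$.
Therefore $u(0)=v(0)$ almost surely, and $\mu=\mu'$.
Homogeneity and the tail bound pass to the limit.
\end{proof}

\section{Global invariance}\label{sec:global}

\subsection{Construction of solutions}

The Galerkin equation on $E_{L,N}$ is
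\begin{equation}\label{eq:galerkin}
i\partial_tu=\A u+\Pi_NF(u).
\end{equation}
It is a finite-dimensional Hamiltonian system with the coercive energy $H_L$.
Its flow is therefore global, and it preserves $\mu_{L,N}$ by Liouville's theorem.
Let $\mathbf P_{L,N}$ be the law on $\X$ of the solution whose initial value has law $\mu_{L,N}$.
This law is invariant under space-time translations.

\begin{theorem}[Weak invariance]\label{thm:weak}
Let $p>1$.
The laws $\mathbf P_{L,N}$ are tight.
Let $u$ be distributed according to any limit point as $L,N\to\infty$.
Then $u$ is homogeneous and stationary, it almost surely solves \eqref{eq:fnls},
and $u(t)$ has law $\mu$ for every $t$.
Moreover, $u$ satisfies \eqref{eq:three bounds} and \eqref{eq:holder}, and almost surely
\begin{equation}\label{eq:growth}
\sup_{t\in\R,\;x\in\R^d}\frac{\abs{u(t,x)}^q}{\log(2+\abs t+\abs x)}<\infty.
\end{equation}
\end{theorem}
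\begin{proof}
By invariance, the bounds of Lemma~\ref{lem:moments} hold at every time under $\mathbf P_{L,N}$.
Together with \eqref{eq:kernel} and \eqref{eq:galerkin}, they give
$\norm{\partial_tP_Mu(t,x)}_r\lesssim M^\alpha$.
Hence Lemma~\ref{lem:tightness} applies.
The symmetries pass to the limit, and the time marginals converge to $\mu$ by Theorem~\ref{thm:limit}.
If $\hat\varphi\in C_c^\infty$ and $N$ is large, then solutions of \eqref{eq:galerkin}
satisfy the identity in Definition~\ref{def:solution}.
That identity defines a closed subset of $\X$, so it holds almost surely in the limit.
Countably many $\varphi$ and $t$ suffice.

For \eqref{eq:growth}, let $R$ be a power of two and place a grid of spacing $1/R$ on $[-R,R]^{1+d}$.
By Theorem~\ref{thm:tails}, the probability that $\abs u^q>K\log R$ at some grid point is $O(R^{2d+2-cK})$.
By \eqref{eq:holder}, the probability that $\norm u_{C^\gamma(Q)}>R^\gamma$
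for some lattice unit cube $Q$ in this region is $O(R^{d+1-\gamma r})$.
Both probabilities are summable over $R$ when $K$ and $r$ are large.
Outside these events, $u$ differs by $O(1)$ from its value at the nearest grid point.
The Borel--Cantelli lemma finishes the proof.
\end{proof}

\subsection{Uniqueness and the flow}

\begin{lemma}[Homogeneous uniqueness]\label{lem:unique}
Let $(u,v)$ be a homogeneous pair of random solutions of \eqref{eq:fnls}, both satisfying \eqref{eq:admissible}.
If $u(0)=v(0)$ almost surely, then $u=v$ almost surely.
\end{lemma}
\begin{proof}
Fix $T$ and set $w\coloneqq u-v$ and $G\coloneqq\abs u^{p-1}+\abs v^{p-1}$.
Then
\[
\abs{F(u)-F(v)}\leq pG\abs w,
\qquad
G\abs w^2\lesssim G^{(p+1)/(p-1)}.
\]
By \eqref{eq:admissible} and the Cauchy--Schwarz inequality,
$G(t,0)$ has an exponential moment that is bounded for $\abs t\leq T$.
We split according to whether $G\leq\lambda$.
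This gives constants $b,C>0$, depending on $T$, such that for all $\lambda\geq1$
\[
\E\big[G\abs w^2\big](t,0)\leq\lambda D(t)+Ce^{-b\lambda}.
\]
Lemma~\ref{lem:energy} with $\zeta=i$ now shows that
\[
D(t)\leq2p\int_0^t\big(\lambda D(s)+Ce^{-b\lambda}\big)\dd s,
\qquad 0\leq t\leq T.
\]
By Gr\"onwall's inequality, $D(t)\leq Ce^{(2pt-b)\lambda}$.
Letting $\lambda\to\infty$, we get $D(t)=0$ for $t\leq\min(T,b/(4p))$.
The length of this step is uniform on $[0,T]$, so iteration gives $D=0$ on all of $[0,T]$.
Negative times follow from the symmetry $u(t)\mapsto\overline{u(-t)}$.
Homogeneity and continuity of the paths give $u=v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The convergence of the measures is Theorem~\ref{thm:limit}.
Since $q\geq p-1$, Theorem~\ref{thm:tails} shows that \eqref{eq:admissible} holds
whenever all time marginals equal $\mu$.
In particular, it holds under any limit point $\mathbf P$ from Theorem~\ref{thm:weak}.

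Let $v$ have law $\mathbf P$, and let $u$ be any solution as in (3).
We glue them over their initial values by Lemma~\ref{lem:gluing}, using the group of spatial translations.
The resulting pair is homogeneous, so $u=v$ by Lemma~\ref{lem:unique}.
Thus $u$ has law $\mathbf P$.
By the last statement of Lemma~\ref{lem:gluing}, there is a Borel map $\Phi$ such that
\begin{equation}\label{eq:graph}
v=\Phi(v(0))\qquad\mathbf P\text{-almost surely}.
\end{equation}
This proves (1) and (3).
It also shows that the limit point is unique, so that $\mathbf P_{L,N}\to\mathbf P$.

The law of $\Phi_t(v(0))=v(t)$ is $\mu$.
By stationarity, \eqref{eq:graph} also applies to $v(s+\cdot)$, which gives $v(s+t)=\Phi_t(v(s))$ almost surely.
This proves (2).

For (4), let $u_n$ be the Galerkin solutions, and note that $\phi$ has law $\mu$.
The pairs $(\Phi(\phi),u_n)$ are tight on $\X\times\X$.
Any limit point $(u,v)$ has both marginals equal to $\mathbf P$,
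and $u(0)=v(0)$ because $\phi_n\to\phi$ in probability.
By \eqref{eq:graph} we have $u=v$.
All limit laws are therefore concentrated on the diagonal,
which means that the distance from $u_n$ to $\Phi(\phi)$ tends to zero in probability.
\end{proof}

\section{Pathwise uniqueness on the line}\label{sec:line}

In this section $d=1$ and $2\leq p\leq1+2\alpha$, so that $\alpha-1=2\sigma$.
The parameter $M$ runs over powers of two.
For $\varepsilon>0$ we set
\[
[f]_\varepsilon\coloneqq\sup_{x\in\R}\br x^{-\varepsilon}
\Big(\sup_{0<\abs h\leq1}\frac{\abs{f(x+h)-f(x)}}{\abs h^\gamma}
+\sup_MM^{\sigma-\varepsilon}\abs{(f-P_Mf)(x)}\Big).
\]

\begin{definition}[Tame solution]\label{def:tame}
A solution $u\in\X$ is \emph{tame} if for all $T,\varepsilon>0$
\[
\sup_{\abs t\leq T,\;x\in\R}\frac{\abs{u(t,x)}^{p-1}}{\log(2+\abs x)}<\infty
\qquad\text{and}\qquad
\int_{-T}^T[u(t)]_\varepsilon^2\dd t<\infty.
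\]
\end{definition}

\begin{lemma}[Gibbs solutions are tame]\label{lem:tame}
For $\mu$-almost every $\phi$, the solution $\Phi(\phi)$ is tame.
\end{lemma}
\begin{proof}
The first condition follows from \eqref{eq:growth}, since $q\geq p-1$.
For the second, by invariance and Fubini's theorem it suffices to show that
$\E[f]_\varepsilon^2<\infty$ when $f$ has law $\mu$.

Write $f_M\coloneqq f-P_Mf$.
By Minkowski's inequality, its increments satisfy the first bound in \eqref{eq:holder}.
Hence $\norm{f_M}_{C^\gamma(I)}$ has moments bounded uniformly in $M$ and in unit intervals $I$.
We compare $f_M$ with its values on a grid of spacing $M^{-\sigma/\gamma}$ and use \eqref{eq:three bounds}.
This gives
\[
\E\sup_I\abs{f_M}^r\lesssim M^{\sigma/\gamma-\sigma r}.
\]
Bounding the suprema over $I$ and $M$ by sums, we obtain
\[
\E[f]_\varepsilon^r\lesssim\sum_{j\in\Z}\br j^{-\varepsilon r}
\Big(1+\sum_MM^{\sigma/\gamma-\varepsilon r}\Big).
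\]
This is finite for large $r$.
\end{proof}

\begin{lemma}[Deterministic uniqueness]\label{lem:deterministic}
Two tame solutions with the same initial value coincide.
\end{lemma}
\begin{proof}
Let $u,v$ be the solutions and $w\coloneqq u-v$.
Fix $T>0$, and choose $\varepsilon>0$ so that
\begin{equation}\label{eq:epsilon}
9\varepsilon\leq\tfrac14,
\qquad12\sigma\varepsilon\leq\gamma,
\qquad(1+6\sigma)\varepsilon\leq\gamma/2.
\end{equation}
In this proof, constants may also depend on $\varepsilon$
and on the first bound in Definition~\ref{def:tame} for $u$ and $v$ on $[-T,T]$.
We set $B(t)\coloneqq1+[u(t)]_\varepsilon+[v(t)]_\varepsilon$ and usually omit $t$.

Write $F(u)-F(v)=Vw$, where
$V\coloneqq\int_0^1F'(v+\theta w)\dd\theta$ is at each point a real-linear map of $\C$.
Since $p\geq2$, we have $\abs{F'(a)-F'(b)}\lesssim(\abs a+\abs b)^{p-2}\abs{a-b}$.
Treating $\abs{x-y}\leq1$ and $\abs{x-y}>1$ separately, we find
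\begin{equation}\label{eq:V}
\begin{gathered}
\abs{V(x)}\lesssim\log(2+\abs x),\\
\abs{V(x)-V(y)}\lesssim B\br x^{2\varepsilon}\br{x-y}^{2\varepsilon}\abs{x-y}^\gamma.
\end{gathered}
\end{equation}

Take $M$ large, and let $R\coloneqq M^{2\sigma}$ and $\omega(x)\coloneqq\br{x/R}^{-1}$.
We will use
\begin{equation}\label{eq:weight}
\norm{\omega\br x^{3\varepsilon}}_{L^2}\lesssim R^{1/2+3\varepsilon},
\qquad
\norm{\omega\br x^{3\varepsilon}}_{L^2(\abs x>R^3)}\lesssim R^{-1/2+9\varepsilon}\leq R^{-1/4}.
\end{equation}
The function $w_M\coloneqq P_Mw$ satisfies $\abs{w_M}\lesssim\br x^\varepsilon$.
Since $\eta_{2M}\ast\eta_M=\eta_M$, it solves
\[
i\partial_tw_M=k\ast w_M+Vw_M+\mathcal R,
\]
where $k\coloneqq\A\eta_{2M}$ and
\[
\mathcal R(x)\coloneqq\int\eta_M(x-y)\big(V(y)-V(x)\big)w(y)\dd y.
\]
All terms are $O_M(\br x^{2\varepsilon})$, uniformly on $[-T,T]$.
Hence $E(t)\coloneqq\norm{\omega w_M(t)}_{L^2}^2$ is differentiable, with
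\begin{equation}\label{eq:derivative}
E'=2\im\int\omega^2\,\overline{w_M}\,\big(k\ast w_M+Vw_M+\mathcal R\big)\dd x.
\end{equation}
We estimate the three terms in turn.

\medskip\noindent\emph{Dispersion.}
The kernel $k$ is real and even, so the first term equals
\[
\im\iint\big(\omega(x)^2-\omega(y)^2\big)k(x-y)\,\overline{w_M(x)}\,w_M(y)\dd x\dd y.
\]
A direct computation gives $\abs{\omega(x)^2-\omega(y)^2}\leq2R^{-1}\abs{x-y}\,\omega(x)\omega(y)$.
By Young's inequality and \eqref{eq:kernel}, this term is $\lesssim R^{-1}M^{\alpha-1}E=E$.

\medskip\noindent\emph{Potential.}
We split at $\abs x=R^3$ and use \eqref{eq:V} and \eqref{eq:weight} to get
\[
\norm{\omega Vw_M}_{L^2}\lesssim(\log R)\,E^{1/2}+R^{-1/4}.
\]

\medskip\noindent\emph{Commutator.}
Let $\kappa(z)\coloneqq\abs{\eta_M(z)}\abs{Mz}^\gamma\br z^{2\varepsilon}$,
so that $\int\kappa(z)\br z\dd z\lesssim1$.
By \eqref{eq:V},
\[
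\abs{\mathcal R}\lesssim BM^{-\gamma}\br x^{2\varepsilon}
\big(\kappa\ast\abs{w_M}+\kappa\ast\abs{w-w_M}\big).
\]
Consider first the part with $w_M$.
On $\abs x\leq R^3$ we have $M^{-\gamma}\br x^{2\varepsilon}\lesssim1$ by \eqref{eq:epsilon}.
Since also $\omega(x)\lesssim\omega(y)\br{x-y}$,
Young's inequality bounds the contribution of this region to $\norm{\omega\mathcal R}_{L^2}$ by $CBE^{1/2}$.
The region $\abs x>R^3$ contributes at most $CBR^{-1/4}$.

For the other part we use $\abs{w-w_M}\leq BM^{\varepsilon-\sigma}\br x^\varepsilon$.
By \eqref{eq:weight} and \eqref{eq:epsilon}, its contribution is
\begin{equation}\label{eq:critical}
\lesssim B^2M^{-\gamma-\sigma+\varepsilon}R^{1/2+3\varepsilon}
=B^2M^{-\gamma+(1+6\sigma)\varepsilon}
\leq B^2M^{-\gamma/2}.
\end{equation}

\medskip\noindent\emph{Conclusion.}
Put $\delta\coloneqq\min(1/4,\gamma/(4\sigma))$.
Inserting the three estimates into \eqref{eq:derivative} gives
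\[
\abs{E'}\lesssim(\log R+B)E+B^2R^{-\delta}E^{1/2}
\lesssim(\log R+B^2)(E+R^{-2\delta}).
\]
Since $E(0)=0$, Gr\"onwall's inequality yields
\[
E(t)\leq R^{-2\delta+C\abs t}\exp\Big(C\int_{-T}^TB(s)^2\dd s\Big).
\]
For $\abs t\leq\delta/C$, the right-hand side tends to zero as $M\to\infty$.
At the same time $\omega\to1$ and $w_M\to w$ locally uniformly, so $w(t)=0$.
The constant $C$ does not depend on the starting time in $[-T,T]$,
so iteration shows that $w=0$ on this interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
The tame solutions form a Borel subset of $\X$.
On this set the continuous map $u\mapsto u(0)$ is injective by Lemma~\ref{lem:deterministic}.
By the Lusin--Souslin theorem \cite[Theorem~15.1]{Kechris}, its image $\Sigma$ is Borel.
Time shifts preserve tameness, so the solution maps send $\Sigma$ onto itself and form a group.
Lemma~\ref{lem:tame} shows that $\mu(\Sigma)=1$ and that this group agrees almost surely with $\Phi$.
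\end{proof}

\begin{remark}\label{rem:dimension}
The radius $R=M^{\alpha-1}$ is the distance that frequency $M$ travels in unit time.
In dimension $d$, the factor $R^{1/2}$ in \eqref{eq:critical} becomes $R^{d/2}$.
It cancels against $M^{-\sigma}$ only when $d=1$.
For $d\geq2$ this error term grows with $M$, whereas Lemma~\ref{lem:energy} has no such term.
\end{remark}

\end{document}
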